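\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}

\usepackage{bm}

\newcommand{\bk}{{\bm k}}
\newcommand{\bQ}{{\bm Q}}
\newcommand{\bd}{{\bm\delta}}
\newcommand{\cH}{{\cal H}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Critical Currents of Paired Fermions in a Tunable Honeycomb Lattice:\\
Closed-Form Criteria at Strong Coupling and a Bound at All Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Motivated by numerical studies of superflow in the attractive Hubbard model on the honeycomb lattice, we solve the stability problem of its strong-coupling spin-wave theory for arbitrary filling, flow direction, and hopping anisotropy. We prove that the collective mode spectrum is real throughout the Brillouin zone whenever the fluctuation energy is nonnegative at $\Gamma$ and at the three $M$ points. The converse holds outside a set of flows of measure zero. Energetic stability reduces to five explicit inequalities if the pair hopping amplitudes obey the triangle inequality; if they do not, some flows have an additional finite-wavevector Landau instability. For flow along $\Gamma-K$ we obtain the whole stability phase diagram in closed form. On the isotropic lattice, the stripe instability limits the current below half filling precisely for $1-2/\sqrt{11}<n<1-\sqrt{2-\sqrt3}$. It is subcritical, and its threshold tends to $2\pi/(3\sqrt3)$ at low density because of a resonance that the rotor model misses. Finally, we derive a bound on the energetically stable current which holds in the Hubbard model itself at any interaction strength and which vanishes at half filling.
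\end{abstract}

\maketitle

\section{Introduction}

Moving optical lattices give direct access to the critical currents of Bose and Fermi superfluids \cite{Fallani,Mun,Miller}. Flow on a lattice can decay through a Landau instability, in which an excitation energy becomes negative, or through a dynamical instability, in which a frequency becomes complex \cite{WuNiu}. For paired fermions near half filling, a competing charge density wave (CDW) makes the second mechanism especially important \cite{Burkov,Ganesh,Yunomae}. The honeycomb lattice, which can be realized with tunable hopping amplitudes \cite{Tarruell}, has a further ingredient: its two-site unit cell supports a Leggett mode as well as sound \cite{Zhao}.

Tsuchiya, Ganesh, and Paramekanti \cite{TGP} studied superflow on this lattice with the generalized random phase approximation (GRPA) and with spin-wave theory, which describes the strong-coupling limit of the GRPA. They computed stability phase diagrams numerically, for isotropic hopping and flow along $\Gamma-K$. Besides the CDW and Landau instabilities they found a stripe instability at the $M$ point. They left open why its threshold lies well below the prediction of the rotor model, and what state lies beyond it. They also observed that the incommensurate dynamical instability seen at intermediate coupling was absent from their strong-coupling diagram.

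In this paper we solve the strong-coupling problem analytically, without restricting the anisotropy or the direction of flow. We obtain the following results. (i) Four explicit inequalities, one for $\Gamma$ and one for each $M$ point, imply dynamical stability at every wavevector. An incommensurate mode therefore never becomes dynamically unstable first. The inequalities are also necessary, except possibly on a set of flows of measure zero. (ii) Five explicit inequalities decide energetic stability if no pair hopping amplitude exceeds the sum of the other two. This condition on the lattice is sharp. (iii) For flow along $\Gamma-K$, all phase boundaries follow in closed form for every anisotropy. The discrepancy with the rotor model is explained by a resonance. On the isotropic lattice, no energetically stable modulated state emerges continuously at the stripe threshold. (iv) At any coupling, and without a mean field approximation, pseudospin symmetry bounds the current of an energetically stable state.

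Results (i)--(iii) are exact within linear spin-wave theory. Their closest analytic precedent is the work of Burkov and Paramekanti \cite{Burkov}, who found the critical momenta for flow along an axis of a hypercubic lattice. Related calculations treat hard-core bosons with long-range couplings on the square lattice \cite{Danshita,Yabuuchi}. In the uniform superfluids of those lattices there is one mode per wavevector, and its frequency is a Doppler shift plus a square root. On the honeycomb lattice the flow mixes the two branches, and the frequencies solve a quartic equation. The main task is thus to identify the wavevectors that control stability. Multiband superflow has also been studied numerically on the kagome lattice \cite{Yamamoto}, and the softening of a gapped mode by flow is known in the continuum theory of canted antiferromagnets \cite{Sonin}.

Section~\ref{sec.model} defines the model, and Sec.~\ref{sec.flow} derives the fluctuation matrix of the flowing state. In Sec.~\ref{sec.modes} we prove the two stability criteria and work out the phase diagram. Section~\ref{sec.bound} contains the bound for arbitrary coupling, and Sec.~\ref{sec.summary} discusses the scope of the results. Three longer arguments are given in the Appendices.

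\section{Paired fermions on the anisotropic honeycomb lattice}
\label{sec.model}

\subsection{Attractive Hubbard model}

Each site $a$ of sublattice A has neighbors $b=a+\bd_i$ on sublattice B, with $\bd_{1,2}=(\mp\sqrt3/2,1/2)$ and $\bd_3=(0,-1)$. We consider the infinite lattice with Hamiltonian
\begin{equation}
H=-\sum_{a,i,\sigma}t_i\left(c^\dagger_{a\sigma}c_{a+\bd_i,\sigma}+{\rm h.c.}\right)
-U\sum_r\left(n_{r\uparrow}-\tfrac12\right)\left(n_{r\downarrow}-\tfrac12\right)-\mu\sum_r n_r .
\label{Hubbard}
\end{equation}
The hoppings $t_i>0$ are arbitrary. The lattice of Refs.~\cite{Tarruell,TGP} has $(t_1,t_2,t_3)=(t,t,\lambda t)$. For a filling of $n$ fermions per site we write
\begin{equation}
m=n-1,\qquad \nu=1-m^2 .
\end{equation}

\subsection{Strong coupling: Pseudospin model}

For $U\gg t_i$, empty and doubly occupied sites form a pseudospin $S=1/2$ with exchange couplings $J_i=4t_i^2/U$ \cite{Burkov,TGP}. Let $\zeta_r=S^z_r/S$ be the local polarization and $\varphi_r$ the pair phase. The classical energy is
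\begin{equation}
E=S^2\sum_{\langle ab\rangle}J_i\left[\zeta_a\zeta_b-\sqrt{(1-\zeta_a^2)(1-\zeta_b^2)}\,\cos(\varphi_b-\varphi_a)\right]-2\mu S\sum_r\zeta_r ,
\label{Ecl}
\end{equation}
where $i$ is the type of the bond. The variables $\varphi_r$ and $S\zeta_r$ are canonically conjugate, and linear spin-wave theory is the linearization of this Hamiltonian system. We set $J_\Sigma=J_1+J_2+J_3$.

\section{Nonzero superflow: Stationary states and fluctuations}
\label{sec.flow}

A uniform flow with momentum $\bQ$ has $\zeta_r=m$ and phase differences $\theta_i=\bQ\cdot\bd_i+\phi$ across the three bonds. Minimizing the energy over the sublattice phase $\phi$ gives
\begin{equation}
\sum_iJ_i\sin\theta_i=0,\qquad
K\equiv\sum_iJ_i\cos\theta_i=\Big|\sum_iJ_ie^{i\bQ\cdot\bd_i}\Big| .
\label{stationary}
\end{equation}
The first equation expresses current conservation. The chemical potential is $\mu=Sm(J_\Sigma+K)/2$. We assume $K>0$, which excludes only the values of $\bQ$ where $\phi$ is undefined.

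Write $\delta\zeta_r=\sqrt\nu\,u_r$ and $\delta\varphi_r=v_r/\sqrt\nu$. The quadratic part of the bracket in Eq.~(\ref{Ecl}) is
\begin{equation}
(\nu-m^2\cos\theta_i)u_au_b+\tfrac12\cos\theta_i\left[u_a^2+u_b^2+(v_b-v_a)^2\right]-m\sin\theta_i\,(u_a+u_b)(v_b-v_a).
\end{equation}
The on-site products $u_rv_r$ cancel by current conservation. In terms of $X_a=(-u_a,v_a)^T$ and $X_b=(u_b,v_b)^T$, the fluctuation energy is
\begin{equation}
\frac{E_2}{S^2}=\frac K2\sum_r|X_r|^2-\sum_{\langle ab\rangle}X_a^TA_iX_b,\qquad
A_i=J_i\begin{pmatrix}\nu-m^2\cos\theta_i&-m\sin\theta_i\\-m\sin\theta_i&\cos\theta_i\end{pmatrix}.
\label{Ai}
\end{equation}
The sign in $X_a$ makes the matrices $A_i$ symmetric. The mode frequencies at wavevector $\bk$ are $S\omega$, where $\omega$ is a root of $\Pi(\omega)=\det[\cH(\bk)-\omega\Sigma]$ and
\begin{equation}
\cH(\bk)=\begin{pmatrix}K&-A(\bk)\\-A(\bk)^\dagger&K\end{pmatrix},\qquad
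\Sigma=\begin{pmatrix}-\sigma_y&0\\0&\sigma_y\end{pmatrix},\qquad
A(\bk)=\sum_iz_iA_i,\quad z_i=e^{i\bk\cdot\bd_i}.
\label{Hk}
\end{equation}
We call the flow \emph{energetically stable} if $\cH(\bk)\ge0$ for all $\bk$, and \emph{dynamically stable} if all roots are real for all $\bk$.

Write $A(\bk)=a_0+a_z\sigma_z+a_x\sigma_x$, with complex coefficients. Evaluating the determinant in the eigenbasis of $\sigma_y$ gives
\begin{equation}
\Pi(\omega)=(K^2-\omega^2)^2-2|a_0|^2(K^2-\omega^2)-|a_z-ia_x|^2(K-\omega)^2-|a_z+ia_x|^2(K+\omega)^2+|\det A|^2 .
\label{quartic}
\end{equation}

A common phase of the $z_i$ can be absorbed into $X_a$. Up to this phase, $(z_1,z_2,z_3)$ runs over \emph{all} triples of unit complex numbers as $\bk$ runs over the Brillouin zone. The real triples correspond to $\Gamma$ and to the three points $M_j$, where
\begin{equation}
A_\Gamma=\begin{pmatrix}K-D&0\\0&K\end{pmatrix},\qquad A_{M_j}=A_\Gamma-2A_j,\qquad
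D=(1+m^2)K-\nu J_\Sigma .
\label{D}
\end{equation}
Note that $2K-D=\nu(K+J_\Sigma)>0$.

At $\Gamma$, Eq.~(\ref{quartic}) becomes $\omega^2(\omega^2-2KD)$, so the Leggett gap is $S\sqrt{2KD}$. For $\bQ=0$ it equals $2|\mu|$, as pseudospin symmetry requires \cite{Yang,Zhang}. At half filling $D=K-J_\Sigma$ is negative for every nonzero flow, which is the instability found in Ref.~\cite{TGP}. In the spin-wave analysis we henceforth take $0<|m|<1$.

\section{Collective mode analysis}
\label{sec.modes}

Since $A(\bk)$ is symmetric, the antiunitary map $(X_a,X_b)\mapsto(X_b^*,X_a^*)$ commutes with both $\cH$ and $\Sigma$. Its fixed vectors $X=(\xi^*,\xi)$, with $\xi\in\mathbb C^2$, form a real four-dimensional space. In an orthonormal basis of this space both matrices are real and symmetric, so positivity need only be tested on these vectors. For them,
\begin{equation}
X^\dagger\cH X=2K|\xi|^2-2\re\sum_iz_iq_i(\xi),\qquad
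X^\dagger\Sigma X=4\im(\xi_1^*\xi_2),\qquad q_i(\xi)\equiv\xi^TA_i\xi .
\label{forms}
\end{equation}
Because the phases $z_i$ are arbitrary, energetic stability is equivalent to
\begin{equation}
|q_1(\xi)|+|q_2(\xi)|+|q_3(\xi)|\le K|\xi|^2
\label{master}
\end{equation}
for all complex $\xi$. We now show that dynamical stability is controlled by the same inequality for \emph{real} $\xi$.

\subsection{Dynamical stability}

The conditions $\cH\ge0$ at $\Gamma$ and at the $M$ points are $\|A_\Gamma\|\le K$ and $\|A_{M_j}\|\le K$. A real symmetric $2\times2$ matrix has norm $|a_0|+|a_z+ia_x|$, so they read
\begin{equation}
\nu\Big|\sum_i\epsilon_iJ_i\cos^2\frac{\theta_i}2\Big|
+\Big|\sum_i\epsilon_iJ_i\Big(m\cos\frac{\theta_i}2+i\sin\frac{\theta_i}2\Big)^2\Big|\le K ,
\label{four}
\end{equation}
for $\epsilon=(+,+,+)$, $(-,+,+)$, $(+,-,+)$, and $(+,+,-)$. The first of these is equivalent to $D\ge0$.

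\medskip
\noindent{\bf Criterion I.} {\it The following statements hold for any couplings $J_i>0$.

(a) If the four inequalities (\ref{four}) hold, the flow is dynamically stable.

(b) If $D<0$, there is an imaginary frequency at $\Gamma$. If one eigenvalue of $A_{M_j}$ has modulus above $K$ and the other has modulus below $K$, there is an imaginary frequency at $M_j$.

(c) Suppose that $D\ne0$, that every $\det A_i\neq0$, and that the $\theta_i$ are distinct modulo $2\pi$. Then the flow is dynamically stable if and only if the four inequalities hold.}
\medskip

To prove (a), take $\xi$ real. Then $\sum_i|q_i(\xi)|$ is the largest of the four numbers $|\xi^T(\sum_i\epsilon_iA_i)\xi|$, so Eq.~(\ref{master}) holds. By Eq.~(\ref{forms}), $X^\dagger\Sigma X$ vanishes only when $\xi$ is real up to an overall phase. Hence, for every $\bk$ and every $\varepsilon>0$, the real quadratic form $\cH(\bk)+\varepsilon$ is strictly positive on the nonzero null vectors of the form $\Sigma$.

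We now use Finsler's lemma \cite{Finsler}: if $G$ and $\Sigma$ are real symmetric matrices, and $x^TGx>0$ for every real $x\neq0$ with $x^T\Sigma x=0$, then $G-\omega_0\Sigma$ is positive definite for some real $\omega_0$. Thus $R=\cH+\varepsilon-\omega_0\Sigma>0$ for a suitable $\omega_0(\bk)$, which plays the role of a Doppler shift. Since $\Sigma^2=1$, the roots of $\det(\cH+\varepsilon-\omega\Sigma)$ are $\omega_0$ plus the eigenvalues of $\Sigma R$. This matrix is similar to the Hermitian matrix $R^{1/2}\Sigma R^{1/2}$, so the roots are real. Letting $\varepsilon\to0$ proves (a).

For (b), the statement about $\Gamma$ follows from $\omega^2=2KD$. At $M_j$ the matrix $A$ is real, and Eq.~(\ref{quartic}) is a monic quadratic in $\omega^2$ with constant term $\det(K^2-A_{M_j}^2)$. This term is negative under the stated assumption, so one root has $\omega^2<0$. Part (c), which excludes a return to stability at larger flows, is proved in Appendix~\ref{app.converse}.

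The conditions at the $M$ points can be simplified. We have
\begin{equation}
K-A_{M_j}=\begin{pmatrix}D+2J_j(\nu-m^2\cos\theta_j)&-2J_jm\sin\theta_j\\-2J_jm\sin\theta_j&2J_j\cos\theta_j\end{pmatrix}.
\end{equation}
This matrix is indefinite if $\cos\theta_j=0$. Otherwise its determinant is $2J_j\cos\theta_j\,(D-2W_j)$, where
\begin{equation}
W_j=J_j\left(\frac{m^2}{\cos\theta_j}-\nu\right).
\label{W}
\end{equation}
Therefore
\begin{equation}
K-A_{M_j}\ge0\quad\Longleftrightarrow\quad\cos\theta_j>0\ \text{ and }\ 2W_j\le D .
\label{Mcond}
\end{equation}
If ${\rm tr}\,A_{M_j}>0$, this implies $K+A_{M_j}>0$. In that case only one eigenvalue reaches modulus $K$ at $2W_j=D$, and part (b) applies as soon as the threshold is crossed. On the isotropic lattice ($J_i=J$), the trace ${\rm tr}\,A_{M_1}=\nu J(1-\cos\theta_1+\cos\theta_2+\cos\theta_3)$ is positive whenever all cosines are, and likewise for $M_2$ and $M_3$. There, $D\ge0$ and Eq.~(\ref{Mcond}) locate the onset of dynamical instability for every flow direction, with no exceptions.

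\subsection{Energetic stability}

\noindent{\bf Criterion II.} {\it An energetically stable flow has $\cos\theta_i>0$ on all bonds and satisfies}
\begin{equation}
2\max\{\,0,\ W_1,\ W_2,\ W_3,\ W_1+W_2+W_3\,\}\le D .
\label{five}
\end{equation}
{\it These conditions are also sufficient if no $J_i$ exceeds the sum of the other two, or if one of the bonds carries no current.}
\medskip

The positivity of the cosines and the first four inequalities are necessary by the preceding subsection. We may therefore take $|\theta_i|<\pi/2$. Setting $\xi=(1,s)$ and completing the square gives
\begin{equation}
q_i=w_i\left[(s-x_i)^2+d_i\right],\qquad w_i=J_i\cos\theta_i,\qquad x_i=m\tan\theta_i,\qquad d_i=d(x_i),
\label{square}
\end{equation}
where the same function
\begin{equation}
d(x')=\nu\sqrt{1+x'^2/m^2}-m^2-x'^2
\end{equation}
appears for all three bonds. These quantities obey
\begin{equation}
\sum_iw_i=K,\qquad\sum_iw_ix_i=0,\qquad\sum_iw_i(x_i^2+d_i)=K-D,\qquad w_id_i=-W_i .
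\label{sums}
\end{equation}

By continuity, it suffices to test Eq.~(\ref{master}) for $s=x+iy$ with $y\ne0$ and $x\ne x_i$. Let $p_i(s)$ be the unique solution in $(0,1)$ of
\begin{equation}
\frac{y^2}{p}-\frac{(x-x_i)^2}{1-p}=d_i ,
\label{pdef}
\end{equation}
whose left side decreases from $+\infty$ to $-\infty$. Equivalently, $p_i$ is the root in $(0,1)$ of $d_ip^2-(|s-x_i|^2+d_i)p+y^2$. This polynomial is positive at $p=0$ and negative at $p=1$, and its discriminant is $|(s-x_i)^2+d_i|^2$. Its slope at $p_i$ is minus the square root of the discriminant, which gives
\begin{equation}
|(s-x_i)^2+d_i|=|s-x_i|^2+d_i-2d_ip_i .
\end{equation}
Summing with the weights $w_i$ and using Eq.~(\ref{sums}), we obtain
\begin{equation}
\sum_i|q_i|-K(1+|s|^2)=2\sum_iW_ip_i(s)-D=\int_0^1dp\,\Big[\,2\!\!\sum_{i:\,p_i(s)>p}\!\!W_i-D\Big].
\label{layer}
\end{equation}
The flow is energetically stable exactly when this expression is never positive. As $y\to\infty$ all $p_i\to1$, which proves that the fifth inequality is necessary.

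For sufficiency we show that the integrand is never positive. The condition $p_i>p$ is equivalent to
\begin{equation}
d(x_i)+\frac{(x-x_i)^2}{1-p}<\frac{y^2}{p}.
\end{equation}
The left side is a convex function of $x_i$, because $1/(1-p)>1$. Relabel the bonds, for this argument only, so that $\theta_1\le\theta_2\le\theta_3$. By convexity, if the set $\{i:p_i>p\}$ contains 1 and 3, it also contains 2. The empty set, the single bonds, and the full set are covered by Eq.~(\ref{five}). Only $\{1,2\}$ and $\{2,3\}$ remain, and they are exchanged by reversing the flow.

Consider $\{1,2\}$. If $W_1\le0$ or $W_2\le0$, then $W_1+W_2\le\max(W_1,W_2)$. If $W_3\ge0$, then $W_1+W_2\le W_1+W_2+W_3$. The only other case is $W_1,W_2>0>W_3$. Equation~(\ref{W}) then gives $|\theta_3|<|\theta_2|$, and hence $\theta_1\le\theta_2<0$. Current conservation requires
\begin{equation}
J_3\sin\theta_3=J_1|\sin\theta_1|+J_2|\sin\theta_2|>(J_1+J_2)|\sin\theta_3| .
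\end{equation}
So all three bonds carry current and $J_3>J_1+J_2$. Either hypothesis of Criterion II excludes this case, and the proof is complete.

The five inequalities have a direct meaning. The first protects the Leggett mode at $\Gamma$, and the next three protect the stripe modes. The last can be rewritten as
\begin{equation}
2m^2\sum_iJ_i\frac{\sin^2\theta_i}{\cos\theta_i}\le\nu(J_\Sigma+K).
\end{equation}
It states that the energy per cell, $S^2[J_\Sigma m^2-(1-m^2)\sum_iJ_i\cos\theta_i]$, has a nonnegative Hessian in $(m,\theta_1,\theta_2,\theta_3)$. This is the Landau criterion for long-wavelength sound.

For hoppings $(t,t,\lambda t)$, the triangle inequality means $\lambda\le\sqrt2$. It cannot be weakened. In Appendix~\ref{app.sharp} we construct, for every lattice that violates it, flows which satisfy Eq.~(\ref{five}) strictly and are dynamically stable, but which have negative-energy modes away from $\Gamma$ and the $M$ points.

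\subsection{Stability phase diagram}

Let $(J_1,J_2,J_3)=J(1,1,\kappa)$ with $\kappa=\lambda^2$, and take $\bQ=(Q,0)$ along $\Gamma-K$. Then $(\theta_1,\theta_2,\theta_3)=(-\theta,\theta,0)$ with $\theta=\sqrt3Q/2$. The third bond carries no current, so Criterion II applies for every $\lambda$. With $C=\cos\theta>0$,
\begin{equation}
\frac D{2J}=(1+m^2)C+\kappa m^2-\nu,\qquad\frac{W_{1}}J=\frac{W_{2}}J=\frac{m^2}C-\nu,\qquad\frac{W_3}J=\kappa(2m^2-1).
\end{equation}

The point $M_3$ imposes no further condition. Indeed, $K+A_{M_3}=2J\,{\rm diag}[\nu(1+C)+\kappa m^2,\,2C]$ is positive. For $\kappa\ge1$ we have $D-2W_3=2J[(1+m^2)C+\nu(\kappa-1)]>0$, and for $\kappa<1$ we have $W_3\le\max(0,W_1)$. At $M_1$ and $M_2$ the trace is $2\nu\kappa J>0$, so Eq.~(\ref{Mcond}) is the only condition there.

The inequalities $D\ge0$, $D\ge2W_1$, and $D\ge2\sum_iW_i$ become $C\ge C_\Gamma$, $C\ge C_M$, and $C\ge C_L$, respectively, where
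\begin{eqnarray}
C_\Gamma&=&\frac{1-(1+\kappa)m^2}{1+m^2},\label{CG}\\
C_M&=&\frac{\sqrt{\kappa^2m^4+4m^2(1+m^2)}-\kappa m^2}{2(1+m^2)},\label{CM}\\
C_L&=&\frac{\sqrt{(1+\kappa)^2\nu^2+8m^2(1+m^2)}-(1+\kappa)\nu}{2(1+m^2)}.\label{CL}
\end{eqnarray}
Energetic and dynamical stability are therefore lost at
\begin{equation}
Q_c=\frac2{\sqrt3}\arccos\max(C_\Gamma,C_M,C_L),\qquad
Q_{\rm dyn}=\frac2{\sqrt3}\arccos\max(C_\Gamma,C_M).
\label{Qc}
\end{equation}
Equations~(\ref{CG}) and (\ref{CL}) have the form found in Ref.~\cite{Burkov} for the $d$-dimensional hypercubic lattice, with $2d-1$ replaced by $1+\kappa$. What is specific to the honeycomb lattice is the boundary (\ref{CM}), together with the proof that no other mode intervenes.

To order the three boundaries, we write the conditions as
\begin{equation}
m^2\ge\frac{1-C}{1+\kappa+C},\qquad
\frac1{m^2}\ge\frac{1-\kappa C-C^2}{C^2},\qquad
\frac1{m^2}\ge1+\frac{2(1-C^2)}{C(1+\kappa+C)} .
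\end{equation}
They show that $C_\Gamma$ decreases with $m^2$, while $C_M$ and $C_L$ increase. The first two curves cross at $m^2=m_1^2$, the smaller root of $\kappa m^4-(3+\kappa)m^2+1=0$. The second condition is stricter than the third exactly when $C<C_2$, where $C_2$ is the positive root of $(2+3\kappa)C^2+(1+\kappa+\kappa^2)C=1+\kappa$. This corresponds to
\begin{equation}
m^2<m_2^2=\frac{(1+\kappa)C_2}{1+(1+2\kappa)C_2}.
\end{equation}
At the first crossing $D=W_1=W_2=0$ and $W_3<0$, so the Landau inequality is strict there. Hence $m_1^2<m_2^2$, and for \emph{every} anisotropy the stripe mode limits the current in a nonempty window $m_1^2<m^2<m_2^2$. For $\lambda=1$ we find $m_1^2=2-\sqrt3$, $C_2=2/5$, and $m_2^2=4/11$. The resulting diagram is given in Table~\ref{tab}. It reproduces the sequence of instabilities obtained numerically at strong coupling in Ref.~\cite{TGP}.

\begin{table}[h]
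\caption{Leading instability for $\lambda=1$ and flow along $\Gamma-K$. The diagram is symmetric under $n\to2-n$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Filling & Instability & $\cos(\sqrt3Q_c/2)$\\ \hline
$0<n<1-2/\sqrt{11}\simeq0.397$ & Landau, sound mode & $(\sqrt{1+3m^4}-1+m^2)/(1+m^2)$\\
$1-2/\sqrt{11}<n<1-\sqrt{2-\sqrt3}\simeq0.482$ & dynamical, $M$ & $(\sqrt{4m^2+5m^4}-m^2)/(2+2m^2)$\\
$1-\sqrt{2-\sqrt3}<n\le1$ & dynamical, $\Gamma$ & $(1-2m^2)/(1+m^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

We end this section with some consequences for the isotropic lattice.

\underline{Largest critical momentum}:
Near half filling $Q_c\simeq2\sqrt2\,|1-n|$. The maximum of $Q_c$ lies where the $\Gamma$ and $M$ boundaries meet, at $n\simeq0.482$. Its value is $(2/\sqrt3)\arccos[(\sqrt3-1)/2]\simeq1.381$.

\underline{Origin of the stripe instability}:
As $n\to0$, $C_M\to1/2$ and $Q_{\rm dyn}\to2\pi/(3\sqrt3)$. This is the value estimated in Ref.~\cite{TGP}, whereas the rotor model gives $\pi/\sqrt3$. The reason is visible in Eq.~(\ref{four}), which for $m^2\to1$ becomes $K(\bQ+{\bm M}_j)\le K(\bQ)$. Since $-SK(\bQ)$ is the dispersion of a single pair, the threshold is the point where two condensate pairs can scatter resonantly to $\bQ\pm{\bm M}_j$. This is the analog of the period-doubling instability of one-dimensional condensates \cite{WuNiu,Machholm}.

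The same limit is simple for any flow direction. Equation~(\ref{Mcond}) becomes $K\cos\theta_j\ge J$, and
\begin{equation}
K\cos\theta_3-J=2J\cos(\sqrt3Q_x/2)\cos(3Q_y/2).
\end{equation}
Inside the Brillouin zone, $|\bQ\cdot\bd_j|<2\pi/3$, this is negative whenever $|Q_y|>\pi/3$. It is nonnegative when all $|\bQ\cdot\bd_j|\le\pi/3$. By threefold symmetry, the dynamically stable region around $\bQ=0$ tends to the Brillouin zone scaled by one half.

\underline{Relation to the rotor model}:
The two thresholds are limits of a single curve. Consider a Gross--Pitaevskii condensate with hopping $J$, density $\bar n$, and on-site energy $gn_r^2/2$. Expanding in the real and imaginary parts of the field gives Eq.~(\ref{Hk}), with $m=-1$ in the $A_i$ and with diagonal blocks $\Lambda={\rm diag}(K+2g\bar n,K)$. The proof of Criterion I(a) goes through with $\Lambda$ in place of $K$. For flow along $\Gamma-K$ with $C>0$, the matrices $\Lambda\pm A$ are nonnegative at $\Gamma$ and $M_3$. At $M_{1,2}$, with $\tilde g=g\bar n/J>0$,
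\begin{equation}
\det(\Lambda-A)=4J^2\left[2C^2+(1+\tilde g)C-1\right],\qquad\det(\Lambda+A)=\det(\Lambda-A)+4J^2\tilde g .
\end{equation}
Their product $\Pi(0)$ turns negative when the first one does, so the dynamical instability begins at $2C^2+(1+\tilde g)C=1$. This gives $Q=2\pi/(3\sqrt3)$ for $\tilde g\to0$ and $Q=\pi/\sqrt3$ for $\tilde g\to\infty$. The rotor model thus describes the incompressible limit, while dilute pairs are in the opposite limit. This confirms the suggestion of Ref.~\cite{TGP} that density fluctuations cause the discrepancy.

\underline{Beyond the stripe threshold}:
Suppose $C_M>C_\Gamma$, and consider configurations with the periodicity of the $2\times2$ supercell, at fixed $\bQ$ and $n$. At $C=C_M$ the only zero modes are the global phase and one mode at each of $M_1$ and $M_2$, with amplitudes $\eta_1$ and $\eta_2$. All other modes have positive energy. Minimizing over them gives a reduced energy which, by translation and mirror symmetry, is a symmetric function of $\eta_1^2$ and $\eta_2^2$:
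\begin{equation}
V=V_2(\eta_1^2+\eta_2^2)+V_4(\eta_1^4+\eta_2^4)+V_4'\eta_1^2\eta_2^2+\dots
\label{GL}
\end{equation}
In Appendix~\ref{app.quartic} we show that $V_4<0$. Near the threshold, $V$ is therefore strictly concave in each $\eta_j^2$ separately, and it has no local minimum with a small nonzero amplitude. No energetically stable flowing supersolid, with either one or two modulation wavevectors, branches off continuously.

\section{Arbitrary coupling: A bound on the current}
\label{sec.bound}

We now return to the Hamiltonian (\ref{Hubbard}) and make no approximation. Consider any state whose densities and hopping expectation values have the periodicity of the lattice. Define
\begin{equation}
T_i+iI_i=2t_i\sum_\sigma\langle c^\dagger_{a\sigma}c_{a+\bd_i,\sigma}\rangle ,
\end{equation}
so that $-T_i$ is the kinetic energy of a bond and $I_i$ is its particle current. A minimal requirement for energetic stability is that $\langle H\rangle$ cannot be lowered by arbitrarily small on-site unitary transformations. We show that this requires
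\begin{equation}
\sum_{i=1}^3\left(\sqrt{T_i^2+I_i^2}-T_i\right)\le4\mu m
\label{bound}
\end{equation}
for every $U$. The argument adapts the twist used in Bloch's theorem \cite{Bohm} to the transverse pseudospin generators of Refs.~\cite{Yang,Zhang}.

Let $\psi_r=(c_{r\uparrow},\pm c^\dagger_{r\downarrow})^T$, with opposite signs on the two sublattices, and let $\bm\tau$ be Pauli matrices acting on this spinor. The hopping term is $-t_i(\psi_a^\dagger\psi_b+{\rm h.c.})$, and $n_r-1=\psi_r^\dagger\tau_z\psi_r$. The interaction depends only on $\psi_r^\dagger\psi_r$. It is therefore unchanged by the local rotations
\begin{equation}
\psi_r\to R_r\psi_r,\qquad R_r=\cos\frac\alpha2+i\sin\frac\alpha2\,(\tau_x\cos\gamma_r+\tau_y\sin\gamma_r).
\end{equation}
Take $\gamma_r$ linear in position, with an offset on sublattice B. The three differences $\gamma_i=\gamma_{a+\bd_i}-\gamma_a$ can then be chosen independently. Up to terms odd in $\alpha$,
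\begin{equation}
R_a^\dagger R_b=\cos^2\frac\alpha2+\sin^2\frac\alpha2\,(\cos\gamma_i+i\tau_z\sin\gamma_i),\qquad R_r^\dagger\tau_zR_r=\tau_z\cos\alpha .
\end{equation}
The change of $\langle H\rangle$ per unit cell, averaged over the two signs of $\alpha$, is thus exactly
\begin{equation}
\sin^2\frac\alpha2\,\Big\{4\mu m+\sum_i\left[T_i(1-\cos\gamma_i)+I_i\sin\gamma_i\right]\Big\}.
\end{equation}
If the expression in braces is negative, one of the two signs lowers the energy, however small $\alpha$ is. Minimizing over the $\gamma_i$ proves Eq.~(\ref{bound}). The triangle inequality for the vectors $(T_i,|I_i|)$, together with $T_i\le2t_i$, gives the simpler form
\begin{equation}
\sum_i|I_i|\le4\sqrt{\mu m\,(t_1+t_2+t_3+\mu m)} .
\end{equation}

At half filling, every current-carrying state is therefore energetically unstable, at any coupling and anisotropy. Whenever $\mu=O(m)$, the stable current vanishes at least linearly in $|1-n|$. The rotations preserve the entropy, so the bound also holds at nonzero temperature. They map BCS states to BCS states, so it also constrains the GRPA phase diagram at every $U$.

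We can compare the bound with the solution of Sec.~\ref{sec.modes}. In strong-coupling mean field theory near half filling, $T_i\simeq J_i$, $I_i\simeq J_i\theta_i/2$, and $\mu\simeq mJ_\Sigma/2$. Equation~(\ref{bound}) then reads $\sum_iJ_i\theta_i^2\le16m^2J_\Sigma$, while the true threshold $D=0$ is $\sum_iJ_i\theta_i^2\simeq4m^2J_\Sigma$. In this limit the bound overestimates the critical current by a factor of two.

\section{Summary and Discussion}
\label{sec.summary}

We have reduced the stability of strong-coupling superflow on the honeycomb lattice to a single inequality, Eq.~(\ref{master}). For real vectors it controls dynamical stability and singles out $\Gamma$ and the $M$ points. For complex vectors it controls energetic stability, and for $\lambda\le\sqrt2$ it adds only the Landau condition for sound. This replaces the numerical strong-coupling diagram of Ref.~\cite{TGP} by closed formulas and extends it to general flow directions and anisotropies.

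Several predictions could be tested in a moving optical lattice. For flow along $\Gamma-K$, the stripe window exists at every anisotropy and moves with $\lambda$. For dilute pairs on the isotropic lattice, exponential growth should begin on a hexagon half the size of the Brillouin zone. Because the stripe instability is subcritical, the modulation is not expected to settle into a weak static pattern.

Our results have three limitations. First, Criteria I and II concern linear spin-wave theory, and they include neither quantum corrections nor corrections in $t/U$. We have not solved the intermediate-coupling diagram, for which we have only the bound (\ref{bound}). Criterion I does show that the incommensurate dynamical instability found at $U/t=4$ in Ref.~\cite{TGP} cannot be the leading one in the nearest-neighbor pseudospin model, whatever the couplings or the flow direction. Second, the converse in Criterion I(c) omits a set of flows of measure zero. Third, for $\lambda>\sqrt2$ and general flow directions, Eq.~(\ref{layer}) remains an exact test of energetic stability, but we have not carried out its maximization in closed form. The long-time dynamics beyond the stripe threshold also remains open.

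\appendix

\section{Necessity of the four inequalities}
\label{app.converse}

We prove Criterion I(c). By part (b) we may assume that $D>0$ and that $\|A_{M_j}\|>K$ for some $j$. Consider the binary quartic form
\begin{equation}
f_z(\xi)=K^2(\xi_1^2+\xi_2^2)^2-\Big(\sum_iz_iq_i(\xi)\Big)\Big(\sum_iz_i^{-1}q_i(\xi)\Big).
\end{equation}
For $|z_i|=1$ and real $\xi$ it equals $K^2|\xi|^4-|\xi^TA(\bk)\xi|^2$. We count its zeros on the complex projective line.

\underline{Step 1}: {\it If $f_z$ has four distinct zeros, exactly two of them real, then $\Pi$ has a nonreal root.}

Expanding Eq.~(\ref{quartic}) gives $\Pi=\omega^4+\beta_2\omega^2+\beta_1\omega+\beta_0$, with
\begin{eqnarray}
\beta_2&=&-2(K^2-|a_0|^2+|a_z|^2+|a_x|^2),\qquad\beta_1=8K\im(a_z^*a_x),\nonumber\\
\beta_0&=&K^4-2K^2(|a_0|^2+|a_z|^2+|a_x|^2)+|a_0^2-a_z^2-a_x^2|^2 .
\end{eqnarray}
Let ${\bm a}=(a_0,a_z,a_x)^T$, $L={\rm diag}(1,-1,-1)$, and $F={\rm diag}(K^2,0,0)-\re({\bm a}{\bm a}^\dagger)$. The matrix $LF$ has trace $-\beta_2/2$ and determinant $\beta_1^2/64$. The sum of its principal $2\times2$ minors is
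\begin{equation}
K^2(|a_z|^2+|a_x|^2)-(\im a_0^*a_z)^2-(\im a_0^*a_x)^2+(\im a_z^*a_x)^2=\frac{\beta_2^2-4\beta_0}{16}.
\end{equation}
Hence
\begin{equation}
\det(\rho L-F)=\rho^3+\frac{\beta_2}2\rho^2+\frac{\beta_2^2-4\beta_0}{16}\rho-\frac{\beta_1^2}{64}.
\label{resolvent}
\end{equation}
This is the resolvent cubic of $\Pi$. Its roots are $(\omega_1+\omega_l)^2/4$ for $l=2,3,4$, so they are real if all frequencies are real.

The map $\xi\mapsto{\bm h}=(\xi_1^2+\xi_2^2,\ \xi_1^2-\xi_2^2,\ 2\xi_1\xi_2)^T$ parametrizes the conic ${\bm h}^TL{\bm h}=0$, and $f_z={\bm h}^TF{\bm h}$. The conics defined by $L$ and $F$ therefore meet in two real points and one complex conjugate pair. The three roots of Eq.~(\ref{resolvent}) correspond to the three distinct pairs of lines through these four points. Complex conjugation exchanges two of the line pairs, so two roots are nonreal. This proves Step 1.

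\underline{Step 2}: {\it Up to a common factor, there are only finitely many $z$ for which $f_z$ is the square of a quadratic form.}

Allow the $z_i$ to be arbitrary nonzero complex numbers. The squares form a closed algebraic cone in the space of complex quartics, so the $z$ in question form an algebraic subset of $(\mathbb C^*)^3/\mathbb C^*$. If this subset is infinite, it is not compact. It then contains a sequence along which $\max|z_i|/\min|z_i|\to\infty$. Dividing $f_z$ by this ratio and passing to a subsequence, we find that
\begin{equation}
\Big(\sum_i\alpha_iq_i\Big)\Big(\sum_i\alpha_i'q_i\Big),\qquad
\alpha_i=\lim\frac{z_i}{\max_l|z_l|},\quad\alpha_i'=\lim\frac{\min_l|z_l|}{z_i},
\end{equation}
is a square. The vectors $\alpha$ and $\alpha'$ are nonzero, and $\alpha_i\alpha_i'=0$ for each $i$. So one factor is a multiple of a single $q_l$, and the other is a nontrivial combination of the remaining two forms.

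The $q_i$ are linearly independent. Indeed,
\begin{equation}
q_i/J_i=\nu\xi_1^2+(\xi_2^2-m^2\xi_1^2)\cos\theta_i-2m\xi_1\xi_2\sin\theta_i ,
\end{equation}
and three distinct points on a circle are not collinear. Since $\det A_l\ne0$, the form $q_l$ has two distinct zeros. The product can be a square only if the other factor vanishes at both of them, that is, only if it is proportional to $q_l$. This contradicts linear independence.

\underline{Step 3}: {\it Some wavevector satisfies the hypothesis of Step 1.}

Let ${\cal N}$ be the open set of wavevectors for which $f_z$ is negative at some real $\xi$. It contains $M_j$. At $\Gamma$,
\begin{equation}
f_z=D\,\xi_1^2\left[(2K-D)\xi_1^2+2K\xi_2^2\right],
\end{equation}
which is nonnegative and is not a square. If $\Gamma$ does not lie on the boundary of ${\cal N}$, this boundary separates the Brillouin torus and is therefore infinite. In either case, by Step 2, there is a boundary point of ${\cal N}$ at which $f_z$ is not a square.

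At this point $f_z$ is nonnegative for real $\xi$ and has a real zero. Since it is not a square, it has one real double zero and a conjugate pair of simple nonreal zeros. At nearby points of ${\cal N}$ the nonreal pair persists, and $f_z$ takes both signs. It then has two distinct real zeros, and Step 1 gives a complex frequency.

\section{Failure of the five inequalities for $J_3>J_1+J_2$}
\label{app.sharp}

We use the notation of Eqs.~(\ref{square})--(\ref{sums}). Take $\theta_1=-\theta-\varepsilon$ and $\theta_2=-\theta+\varepsilon$, with $0<\theta<\pi/2$ and $\varepsilon$ small. Fix $\theta_3\in(0,\pi/2)$ by current conservation. Define
\begin{equation}
\Delta=\min_x\sum_{i=1,2}w_i(x-x_i)^2=m^2\Delta_0,\qquad
\Delta_0=\frac{w_1w_2}{w_1+w_2}(\tan\theta_1-\tan\theta_2)^2=O(\varepsilon^2).
\end{equation}
Choose the filling so that $W_3=-\Delta$. Explicitly, $m^{-2}=1+\sec\theta_3+\Delta_0/J_3$, and so $m^2<1/2$.

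For $\varepsilon=0$ we have $\theta_3<\theta$, and therefore $W_1,W_2>0=W_3$. The quantity $2\sum_iW_i-D$ is then negative as $\theta\to0$ and tends to $+\infty$ as $\theta\to\pi/2$. For small $\varepsilon>0$ it thus changes from negative to positive on a fixed compact interval of $\theta$. Let $\theta_*$ be its first zero there. On this interval $W_1,W_2>\Delta$, so $\sum_iW_i$ is the largest of the five numbers in Eq.~(\ref{five}). All five inequalities are strict for $\theta<\theta_*$.

For real $s$,
\begin{equation}
\sum_i|q_i|-K(1+s^2)=2\sum_i\max(0,-q_i)-D .
\end{equation}
Here $q_3>0$, $-q_i\le W_i$, and $-q_1-q_2\le W_1+W_2-\Delta=\sum_iW_i$. The right side is thus negative for $\theta<\theta_*$. Since also $w_i>0$, we have $\|A_{M_j}\|<K$ for all $j$, and these flows are dynamically stable.

Now set $\theta=\theta_*$. Let $x$ be the minimizer in the definition of $\Delta$, and put $\ell_i=(x-x_i)^2$. For $i=1,2$ we have $\ell_i=O(\varepsilon^2)<-d_i$. Let $G(Y)$ be the left side of Eq.~(\ref{layer}) at $s=x+i\sqrt Y$. Then $G(0)=0$. From $|q_i|=w_i[(\ell_i+Y+d_i)^2-4d_iY]^{1/2}$ we find
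\begin{equation}
G'(0)=2\sum_{i=1,2}\frac{w_i\ell_i}{|d_i|-\ell_i}-\frac{2w_3d_3}{\ell_3+d_3}
=2\Delta\left[\frac1{|d_1|}-\frac1{(x_1-x_3)^2}+O(\varepsilon)\right],
\end{equation}
where we used $w_1\ell_1+w_2\ell_2=w_3d_3=\Delta$. Because $m^2<1/2$, we have $x_1^2+d_1=\nu\sec\theta_1-m^2>0$. Also $x_1x_3<0$. Hence $|d_1|<x_1^2<(x_1-x_3)^2$, and $G'(0)>0$ for small $\varepsilon>0$. Equation~(\ref{master}) is therefore violated at $\theta_*$ and, by continuity, for $\theta$ slightly below $\theta_*$.

For these flows $\cH$ is positive near the $M$ points. It is also nonnegative near $\Gamma$. To see this, suppose that there were negative directions at wavevectors tending to $\Gamma$. Since $|K-D|<K$, they would have $|s|\to\infty$. Equation~(\ref{pdef}) then gives $p_i=y^2/|s|^2+o(1)$ for all $i$, so that Eq.~(\ref{layer}) is at most $2\sum_iW_i-D+o(1)<0$. This is a contradiction. The Landau instability thus lies at wavevectors away from $\Gamma$ and the $M$ points.

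\section{Quartic energy of the stripe mode}
\label{app.quartic}

We take the isotropic lattice with $(\theta_1,\theta_2,\theta_3)=(-\theta,\theta,0)$. Bonds 2 and 3 form zigzag chains, which are joined by rows of type-1 bonds. On alternate rows, give both ends of each type-1 bond the polarization $m\pm\delta$. Shift the phases of alternate chains so that the phase differences on these bonds change by $\pm\chi$. This trial state has the same $n$ and $\bQ$ as the uniform flow, and it contains only the wavevectors $\Gamma$ and $M_1$. After minimizing over the sublattice phase, its energy per cell in units of $JS^2$, without the constant chemical potential term, is ${\cal E}=3m^2-\delta^2-|Z|$, where
\begin{equation}
Z=\sqrt{(\nu-\delta^2)^2-4m^2\delta^2}\,(1+e^{i\theta})+e^{-i\theta}\left[(\nu-\delta^2)\cos\chi-2im\delta\sin\chi\right].
\end{equation}

On the stripe boundary we have $0<C<1/2$ and
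\begin{equation}
m^2=rC^2,\qquad\nu=r(1+C)(1-2C),\qquad r=(1-C-C^2)^{-1}.
\end{equation}
Set $\delta=\nu\eta$ and $\chi=-2m\eta\tan\theta$. Then $Z/\nu=1+2C+Z_2\eta^2+Z_4\eta^4+O(\eta^6)$, with
\begin{equation}
Z_2=-\nu+2ir\sin\theta,\qquad\re Z_4=-2r^2C^2(1+C)(2-C-2C^2).
\end{equation}
The term of order $\eta^2$ in ${\cal E}$ vanishes. The trial state is therefore tangent to the soft mode, and $\eta_1$ is proportional to $\eta$ at leading order. At the next order,
\begin{equation}
{\cal E}(\eta)-{\cal E}(0)=-\nu\left[\re Z_4+\frac{(\im Z_2)^2}{2(1+2C)}\right]\eta^4+O(\eta^6)
=-\frac{2r\nu^2\,(1+C-3C^3-2C^4)}{1+2C}\,\eta^4+O(\eta^6).
\end{equation}
The coefficient is negative for $0<C<1/2$, since $3C^3+2C^4<1/2$ there. Relaxing the remaining noncritical modes can only lower the energy. Hence $V_4<0$ in Eq.~(\ref{GL}).

\end{document}
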